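\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\ii}{\mathbf{1}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator*{\Res}{Res}

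\title[LG/CY via Gram matrices]{A proof of the Landau--Ginzburg/Calabi--Yau correspondence via Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the genus zero Landau--Ginzburg/Calabi--Yau correspondence for Fermat polynomials and admissible subgroups of $SL_N$, a theorem of Lee, Priddis and Shoemaker. The FJRW $I$-function is obtained from a dimension count and one four-point invariant. A residue calculation then shows that the derivatives of the two $I$-functions have the same Gram matrix. This yields both the existence of the transformation and the fact that it is symplectic. The argument identifies the entire Lagrangian cones.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The Landau--Ginzburg/Calabi--Yau (LG/CY) correspondence compares two theories attached to a quasi-homogeneous polynomial $Q$ and a group $G$ of its symmetries. One is the FJRW theory of $(Q,G)$, constructed in \cite{FJR}. The other is the Gromov--Witten theory of the Calabi--Yau orbifold $\cZ$ cut out by $Q$. In genus zero the two Lagrangian cones should agree after analytic continuation and a linear symplectic transformation. The purpose of this paper is to prove this by a short argument when $Q$ is of Fermat type.

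Chiodo and Ruan proved the correspondence for the quintic \cite{ChR}. Hypersurfaces in Gorenstein weighted projective spaces were treated in \cite{CIR}, and the mirror quintic in \cite{PS}. Lee, Priddis and Shoemaker \cite[Theorem~8.10]{LPS} proved it for all Fermat $Q$ and all admissible $G\subset SL_N(\CC)$, at the level of small $I$-functions, by passing through the crepant transformation conjecture for $[\CC^N/G]$. Their approach was developed further in \cite{Sh}. The maximal group is treated by global mirror symmetry in \cite{IMRS}. The recent preprint \cite{CCF} states an all-genus correspondence for Fermat polynomials without quadratic terms; its argument for the quintic takes the genus zero result as input.

Two steps account for much of the length of the genus zero proofs. First, the FJRW $I$-function is found through an equivariant twisted theory and quantum Riemann--Roch, or else by localization on auxiliary moduli spaces \cite{RR}. Second, the transformation is computed by a Mellin--Barnes integral and must then be shown to be symplectic. In \cite{LPS} this last fact is imported from the crepant transformation theorem of \cite{CIJ}.

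For the first step, we enlarge $G$ to the maximal group. The state space is then generated by at most $N$ classes, and a dimension count determines quantum multiplication by these classes along their span. The $I$-function results from applying a constant coefficient differential operator to the $J$-function on that span.

For the second step, we do not compute the transformation at all. Two spanning families of vectors with the same Gram matrix differ by a unique isometry. We apply this to families $\{F_\alpha\}$ and $\{E_\alpha\}$ which contain the Taylor coefficients of the two $I$-functions. Their Gram matrices turn out to be the expansions at $0$ and at $\infty$ of one matrix of rational functions. The proof thus has the following shape.
\[
\begin{tikzcd}[column sep=7em]
GW_0(\cZ) \arrow[leftrightarrow]{r}{\text{toric mirror theorem}} \arrow[leftrightarrow, dashed]{d}[swap]{\text{LG/CY}} & \{E_\alpha\} \arrow[leftrightarrow]{d}{\text{same Gram matrix}}\\
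FJRW_0(Q,G) \arrow[leftrightarrow]{r}{\text{dimension count}} & \{F_\alpha\}
\end{tikzcd}
\]
Extra variables cost nothing in this argument, so we use $I$-functions which generate the cones. We therefore obtain the correspondence of cones \cite[Conjecture~7.6]{LPS}, which \cite[Theorem~7.9]{LPS} derives from a refined crepant transformation conjecture. As in \cite{LPS}, the state spaces are the narrow and the ambient ones.

Apart from the foundations of the two theories and of Givental's formalism, we quote two enumerative results. One is Witten's four-point $r$-spin number. The other is the mirror theorem for convex hypersurfaces in toric stacks \cite{CCIT2}. It combines the twisted toric mirror theorem with quantum Lefschetz, both of which are also quoted in \cite{LPS}. The multiple log-canonical correspondence of \cite{LPS}, quantum Serre duality and the crepant transformation theorem are neither used nor reproved.

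\subsection{Contents of the paper}
Section~\ref{s:inv} describes the two theories, and Section~\ref{s:giv} recalls what we need about Lagrangian cones. In Section~\ref{s:I} we define the $I$-functions and show that they generate the cones. In Section~\ref{s:proof} we compare the Gram matrices and prove the correspondence (Theorem~\ref{t:main}).

\subsection{Acknowledgments}
Several ideas are borrowed. Lemma~\ref{l:flow} is the reconstruction lemma of \cite{G2}, with precursors in \cite{CG, Ir}. That three- and four-point invariants determine the genus zero theory of a Fermat polynomial is known from \cite{W, HLSW}. The idea that a globally defined pairing forces the transformation to be symplectic appears, with a $B$-model pairing, in \cite{CIT}. Pairings of hypergeometric series indexed by lattice points are studied in \cite{BH}. Proposition~\ref{p:gram} is a duality relation of the kind found in \cite{BJ}, and its proof follows \cite{FKY, KK} in summing the residues of a rational function and expanding at infinity. What we add to that method is the observation that the non-negative and negative indices give the two phases, and the use of the resulting identity to construct the transformation.

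\section{The invariants}\label{s:inv}

\subsection{LG pairs}
Let $Q=\sum_{j=1}^N x_j^{r_j}$, where $r_j=d/c_j\geq 2$ and $\gcd(c_1,\dots,c_N)=1$. Put $w_j=1/r_j$ and $w=(w_1,\dots,w_N)$. We assume the Calabi--Yau condition $\sum_j w_j=1$. The maximal group of diagonal symmetries is $G_Q=\prod_j\mu_{r_j}$. Fix a group $G$ with
\[
\jj:=\exp(2\pi i w)\in G\subset G_Q\cap SL_N(\CC).
\]

\begin{notation}
Write $|\alpha|$ for the sum of the entries of a vector $\alpha$, and $e_j$ for the standard basis vectors. Let
\[
\Lambda=\{\alpha\in\QQ^N \mid \exp(2\pi i\alpha)\in G\},\qquad \Lambda^\circ=\Lambda\cap\QQ_{>0}^N.
\]
Then $\Lambda$ contains $w$ and $\ZZ^N$. For $\alpha\in\Lambda$ the numbers $|\alpha|$ and $r_j\alpha_j$ are integers. Let $N_\alpha$ be the number of integer entries of $\alpha$.
\end{notation}

\subsection{FJRW invariants of $(Q,G)$}
For $k\in\ZZ_{\geq0}^N$ set $\alpha(k)=((k_j+1)w_j)_j$. The narrow state space $H^{(Q,G_Q)}$ has a basis $\varphi_k$, $0\leq k_j\leq r_j-2$, where $\varphi_k$ corresponds to a marked point with multiplicities $\alpha(k)$. The unit is $\varphi_0$. The pairing $\br{\varphi_k,\varphi_l}$ is $1$ if $k_j+l_j=r_j-2$ for all $j$, and is $0$ otherwise. The narrow state space $H^{(Q,G)}$ is spanned by those $\varphi_k$ with $\alpha(k)\in\Lambda$.

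In genus zero the virtual class is the Euler class of $\bigoplus_j(R^1\pi_*\cL_j)^\vee$, where $\cL_j$ is the universal $r_j$-th root of $\omega_{\log}$ \cite[Theorem~4.1.8]{FJR}. On a rational curve such a root is determined by its multiplicities. So for either group the invariants, normalized as in \cite[\S3.2]{LPS}, are
\begin{equation}\label{e:fjrw}
\br{\psi^{a_1}\varphi_{k^1},\dots,\psi^{a_n}\varphi_{k^n}}_{0,n}=\int_{\Mbar_{0,n}}\prod_{i=1}^n\psi_i^{a_i}\prod_{j=1}^N W_{r_j}(k^1_j,\dots,k^n_j),
\end{equation}
where $W_r$ is Witten's $r$-spin class.

We use the following classical facts \cite{W, JKV, PPZ}. The classes $W_r$ form a genus zero cohomological field theory with unit, and hence so do the products in \eqref{e:fjrw} for $G_Q$. The class $W_r(k^1,\dots,k^n)$ has complex degree
\begin{equation}\label{e:deg}
D=\Big(\sum_i k^i-r+2\Big)\Big/r.
\end{equation}
It vanishes unless $D\in\ZZ_{\geq0}$, and it equals $1$ if $D=0$. Finally, for $r\geq 3$,
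\begin{equation}\label{e:four}
\int_{\Mbar_{0,4}}W_r(1,1,r-2,r-2)=\frac1r.
\end{equation}

\subsection{Gromov--Witten invariants of $\cZ$}
Let $\bar G=G/\br{\jj}$ and $\PP(G)=[\PP(c_1,\dots,c_N)/\bar G]$, and let $\cZ=\{Q=0\}\subset\PP(G)$. The line bundle $\mathcal O(\cZ)$ is anticanonical. It is the pullback of $\mathcal O(1)$ under the map $[x_j]\mapsto[x_j^{r_j}]$ to $\PP^{N-1}$. Let $h$ be its first Chern class, so that the divisor $\{x_j=0\}$ has class $w_jh$. We weight a curve class $\beta$ by $q^{h\cdot\beta}$.

For $\alpha\in\Lambda$, the sector $\cZ_\alpha$ of the inertia stack belonging to $\exp(2\pi i\alpha)$ is the Fermat hypersurface in the variables $x_j$ with $\alpha_j\in\ZZ$. It has dimension $N_\alpha-2$. Let $\ii_\alpha$ be its fundamental class, which is zero if $N_\alpha\leq1$. The ambient state space $H^\cZ\subset H^*_{CR}(\cZ)$ has the basis
\[
h^i\ii_\alpha,\qquad \alpha\in\Lambda\cap[0,1)^N,\quad 0\leq i\leq N_\alpha-2.
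\]
Two sectors are orthogonal unless $\alpha+\beta\in\ZZ^N$. In that case
\begin{equation}\label{e:poincare}
\br{\ii_\alpha,f(h)\ii_\beta}=\frac1{|G|}\Res_{h=0}\frac{h\,f(h)\,dh}{\prod_{j:\,\alpha_j\in\ZZ}w_jh}.
\end{equation}
Indeed $|G|=d|\bar G|$, and $(h/d)^{N_\alpha-1}$ has integral $1/(|\bar G|\prod_{\alpha_j\in\ZZ}c_j)$ over the corresponding sector of $\PP(G)$.

\section{Givental's formalism}\label{s:giv}

Let $H$ be the state space of a genus zero theory, with unit $1$ and dual bases $\phi_i,\phi^i$. On $\sV=H((z^{-1}))$ put
\[
(f,g)=\br{f(-z),g(z)}.
\]
The symplectic form is $\Res_{z=0}(f,g)\,dz$. We reverse the sign of $z$ in the usual definition of the cone, so that $J(\tau,z)$ lies on it rather than $J(\tau,-z)$. Thus a family over $\CC[[y]]=\CC[[y_1,y_2,\dots,y_\ell]]$ \emph{lies on $\sL$} if it has the form
\begin{equation}\label{e:cone}
z1+\xi(-z)+\sum_{n,i}\frac1{n!}\br{\xi(\psi),\dots,\xi(\psi),\frac{\phi_i}{z-\psi}}_{0,n+1}\phi^i
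\end{equation}
with $\xi\in H[z][[y]]$ vanishing at the origin. In Gromov--Witten theory $q$ is adjoined to the formal variables. Taking $\xi=\tau\in H$ gives the $J$-function $J(\tau,z)$.

Let $\star_\tau$ be the quantum product, and let $M_\tau\phi=\partial_\phi J(\tau,z)$. The operator $M_\tau$ is the identity at the origin. The string, dilaton and topological recursion equations have two standard consequences (\cite{G1}, \cite[Appendix~B]{CCIT1}). First, the families on $\sL$ are exactly those of the form
\begin{equation}\label{e:ruling}
I=zM_\tau p,\qquad \tau\in H[[y]],\quad p\in H[z][[y]],
\end{equation}
with $\tau=0$ and $p=1$ at the origin. Second, for any $p\in H[z][[y]]$ and $\partial_i=\partial/\partial y_i$,
\begin{equation}\label{e:qde}
z\partial_i(M_\tau p)=M_\tau\nabla_ip,\qquad\text{where } \nabla_i=z\partial_i+(\partial_i\tau)\star_\tau.
\end{equation}

\begin{definition}\label{d:gen}
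A family $I$ on $\sL$ \emph{generates} $\sL$ if the values of the $\partial_iI$ at the origin include a basis of $H$.
\end{definition}

By \eqref{e:qde} these values are $\partial_i\tau+z\partial_ip$. So for a generating family, $\tau$ is a submersion and the $z\partial_iI$ span the ruling $zM_\tau H[z]$ over $\CC[z]$. The cone is swept out by these spans.

We adopt the customary conventions, which are also those of \cite{LPS}. A multiple of $I$ by a nonzero scalar function independent of $z$ is again said to lie on, or to generate, the cone. So is $q^{h/z}I$ in Gromov--Witten theory, where by the divisor equation $\log q$ becomes the coordinate along $h$. The analytic continuation of a cone means the cone swept out as above by the analytic continuation of a generating family.

\begin{remark}\label{r:sub}
Let $H'\subset H$ be a nondegenerate subspace containing $1$. Suppose that every invariant with one insertion in $(H')^\perp$ and all others in $H'$ vanishes. Then $H'$ carries a genus zero theory, and \eqref{e:cone} shows that its cone is $\sL\cap H'((z^{-1}))$.

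This applies to $H^{(Q,G)}\subset H^{(Q,G_Q)}$, since by \eqref{e:deg} a nonzero invariant has $\sum_i\alpha(k^i)\equiv(n-2)w$ modulo $\ZZ^N$. It also applies to $H^\cZ\subset H^*_{CR}(\cZ)$. Indeed the coarse space of $\cZ_\alpha/G_Q$ is a hyperplane in $\PP^{N_\alpha-1}$, so $H^\cZ$ is the $G_Q$-invariant part. We write $\sL^{(Q,G)}\subset\sV^{(Q,G)}$ and $\sL^\cZ\subset\sV^\cZ$ for the two resulting cones.
\end{remark}

The next lemma will be applied only to FJRW theory.

\begin{lemma}[cf.\ \cite{G2}]\label{l:flow}
If $I$ lies on $\sL$ and $\Phi$ is a polynomial with constant coefficients, then $\exp\big(\epsilon\,\Phi(z\partial_1,\dots,z\partial_\ell)/z\big)I$ lies on $\sL$, as a family over $\CC[[y,\epsilon]]$.
\end{lemma}

\begin{proof}
This family is the unique solution of $z\partial_\epsilon X=\Phi(z\partial)X$ equal to $I$ at $\epsilon=0$. By \eqref{e:ruling} and \eqref{e:qde}, it suffices to extend $\tau$ and $p$ over $\CC[[y,\epsilon]]$ so that
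\[
z\partial_\epsilon p+(\partial_\epsilon\tau)\star_\tau p=\Phi(\nabla)p.
\]
Since $p=1$ at the origin, $p|_{z=0}$ is invertible for $\star_\tau$. The equation is therefore equivalent to the pair
\[
\partial_\epsilon\tau=(p|_{z=0})^{-1}\star_\tau(\Phi(\nabla)p)|_{z=0},\qquad
\partial_\epsilon p=\frac{\Phi(\nabla)p-(\partial_\epsilon\tau)\star_\tau p}{z}.
\]
Substitute the first into the second. The numerator becomes divisible by $z$, and no $\epsilon$-derivative remains on the right. The system is then solved order by order in $\epsilon$.
\end{proof}

\section{The $I$-functions}\label{s:I}

\subsection{Notation}
For $\alpha\in\prod_jw_j\ZZ_{>0}$, define $v(\alpha)\in H^{(Q,G_Q)}[z]$ by three rules: $v(\alpha(k))=\varphi_k$ if $0\leq k_j\leq r_j-2$ for all $j$; $v(\alpha)=0$ if $\alpha$ has an integer entry; and
\begin{equation}\label{e:v}
v(\alpha+e_j)=\alpha_jz\,v(\alpha).
\end{equation}
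If $\alpha\in\Lambda^\circ$ then $v(\alpha)\in H^{(Q,G)}[z]$.

For $\alpha\in\Lambda$, define $u(\alpha)\in H^\cZ[z,z^{-1}]$ by
\[
u(\alpha)=\prod_{j=1}^N\frac{\prod_{l\leq0}(w_jh+lz)}{\prod_{l\leq-\alpha_j}(w_jh+lz)}\;\ii_\alpha,
\]
where $l$ runs through $-\alpha_j+\ZZ$ in the $j$-th factor. Equivalently, $u(\alpha)=\ii_\alpha$ for $\alpha\in[0,1)^N$, and
\begin{equation}\label{e:u}
u(\alpha+e_j)=(w_jh-\alpha_jz)\,u(\alpha).
\end{equation}
Each positive integer entry of $\alpha$ contributes a factor $h$, and $h^{N_\alpha}\ii_\alpha=0$. Hence
\begin{equation}\label{e:uzero}
u(\alpha)=0\qquad\text{for }\alpha\in\Lambda^\circ.
\end{equation}

Fix $\gamma\in\CC$ with $\gamma^2=(-1)^{N-1}|G|$. For $\alpha\in\Lambda^\circ$ set
\begin{align*}
F_\alpha(t,z)&=\sum_{m\geq0}\frac{t^m}{z^m\,m!}\,v(\alpha+mw),\\
E_\alpha(t,z)&=(-1)^{|\alpha|}\gamma\sum_{m\geq1}t^{-m-h/z}\prod_{0<l<m}(h+lz)\;u(\alpha-mw).
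\end{align*}

\begin{definition}\label{d:I}
Let $S=\Lambda\cap[0,1]^N$, and let $\bt=(t_a)_{a\in S}$ be formal variables. For $\bb\in\ZZ_{\geq0}^S$ put $a(\bb)=\sum_{a\in S}b_a\,a$. Define
\[
I^{(Q,G)}=z\sum_{\bb}\frac{\bt^\bb}{z^{|\bb|}\,\bb!}\,F_{w+a(\bb)},\qquad
I^{\cZ}=z\sum_{\bb}\frac{\bt^\bb}{z^{|\bb|}\,\bb!}\,E_{w+a(\bb)}.
\]
\end{definition}

\begin{lemma}\label{l:basis}
The vectors $v(w+a)$, $a\in S$, include a basis of $H^{(Q,G)}$. The vectors $u(a)$, $a\in S$, include a basis of $H^\cZ$.
\end{lemma}

\begin{proof}
If $\varphi_k\in H^{(Q,G)}$ then $\alpha(k)-w\in S$. If $\alpha\in\Lambda\cap[0,1)^N$, change $i$ of its zero entries to $1$. The result is an element $a\in S$, and by \eqref{e:u} the vector $u(a)$ is a positive multiple of $h^i\ii_\alpha$.
\end{proof}

\subsection{The $I$-function of $(Q,G)$}
We first work in the theory of $(Q,G_Q)$, at the point
\[
\tau(y)=\sum_{j:\,r_j>2}y_j\,\varphi_{e_j}+\frac14\sum_{j:\,r_j=2}y_j^2\,\varphi_0.
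\]

\begin{lemma}\label{l:product}
For every $j$ and every basis vector $\varphi_k$,
\[
(\partial_j\tau)\star_\tau\varphi_k=
\begin{cases}
\varphi_{k+e_j}&\text{if }k_j<r_j-2,\\
w_jy_j\,\varphi_{k-k_je_j}&\text{if }k_j=r_j-2.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $r_j=2$ then $k_j=0$ and $\partial_j\tau=w_jy_j\varphi_0$, so the formula holds. Let $r_j>2$ and put $k'=k+e_j$. The product does not depend on the $\varphi_0$-component of $\tau$. So the coefficient of $\varphi_l\,y^n/n!$ in $\varphi_{e_j}\star_\tau\varphi_k$ is the invariant whose insertions are $\varphi_{e_j}$, $\varphi_k$, the dual of $\varphi_l$, and $n_i$ copies of each $\varphi_{e_i}$. Here $n_i=0$ when $r_i=2$.

Suppose that this invariant is nonzero. By \eqref{e:deg}, the $i$-th Witten class in \eqref{e:fjrw} has degree
\[
D_i=(n_i+k_i'-l_i)/r_i<n_i+1,
\]
so $D_i\leq n_i$. But $\sum_iD_i=\dim\Mbar_{0,|n|+3}=\sum_in_i$. Hence $D_i=n_i$ for all $i$, that is,
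\[
k'_i=(r_i-1)n_i+l_i,\qquad 0\leq l_i\leq r_i-2.
\]
This determines $n$ and $l$. If $k_j<r_j-2$, then $n=0$ and $l=k'$, and the invariant is $1$. If $k_j=r_j-2$, then $n=e_j$ and $l=k-k_je_j$. In that case the $j$-th Witten class is the one in \eqref{e:four} and the others are $1$, so the invariant is $w_j$.
\end{proof}

\begin{proposition}\label{p:LG}
The function $I^{(Q,G)}$ lies on $\sL^{(Q,G)}$ and generates it.
\end{proposition}

\begin{proof}
Let $f=M_{\tau(y)}\varphi_0$, so that $zf$ lies on the cone of $(Q,G_Q)$. By \eqref{e:qde} and Lemma~\ref{l:product}, we have $(z\partial)^kf=M_\tau\varphi_k$ when $k_j\leq r_j-2$ for all $j$, and
\begin{equation}\label{e:airy}
(z\partial_j)^{r_j-1}f=w_jy_jf.
\end{equation}
For $k\in\ZZ^N_{\geq0}$ let $f_k=(z\partial)^kf|_{y=0}$. Then $f_k=\varphi_k$ when $k_j\leq r_j-2$ for all $j$. Differentiating \eqref{e:airy} at $y=0$ shows that $f_k=0$ when some $k_j=r_j-1$, and that
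\[
f_{k+r_je_j}=(k_j+1)w_jz\,f_k.
\]
These are the three rules defining $v$. Thus $f_k=v(\alpha(k))$ for all $k$.

For $a\in\Lambda$ with non-negative entries, let $\Phi_a=\prod_j(z\partial_j)^{r_ja_j}$. Then $\Phi_a\Phi_{a'}=\Phi_{a+a'}$ and $\Phi_af|_{y=0}=v(w+a)$. Consequently
\[
I^{(Q,G)}=\exp\Big(\frac1z\Big(t\,\Phi_w+\sum_{a\in S}t_a\Phi_a\Big)\Big)(zf)\,\Big|_{y=0}.
\]
By repeated use of Lemma~\ref{l:flow}, this lies on the cone of $(Q,G_Q)$. It takes values in $\sV^{(Q,G)}$, so it lies on $\sL^{(Q,G)}$ by Remark~\ref{r:sub}. Its $t_a$-derivative at the origin is $v(w+a)$, so it generates by Lemma~\ref{l:basis}.
\end{proof}

\subsection{The $I$-function of $\cZ$}
The mirror theorem of Coates, Corti, Iritani and Tseng \cite[Theorems~22 and~25, and the remark following the latter]{CCIT2} says the following. Take a toric stack with projective coarse space and a finite family $S$ of points of its lattice. Take a nef line bundle pulled back from the coarse space, with first Chern class $h$, and a lift $\varepsilon$ of this bundle to the $S$-extended Picard group which is non-negative on the $S$-extended Mori cone. Multiply the term of degree $\lambda$ in the $S$-extended $I$-function by $\prod_{l=1}^{\varepsilon\cdot\lambda}(h+lz)$, and restrict to the smooth hypersurface defined by a section. The result lies on the cone of the hypersurface. For $\cZ$ this reads as follows.

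\begin{theorem}[\cite{CCIT2}]\label{t:mirror}
The following family over $\CC[[q,(y_a)_{a\in S}]]$ lies on $\sL^\cZ$:
\begin{equation}\label{e:toric}
z\sum_{\bb}\frac{y^\bb}{z^{|\bb|}\,\bb!}\sum_{m\geq0}q^m\prod_{l=1}^m(h+lz)\;u(a(\bb)-mw).
\end{equation}
\end{theorem}

We record the translation. The stacky fan of $\PP(G)$ has lattice $\Lambda/\ZZ w$ and ray generators $e_j$. An extended degree is $\lambda=(mw-a(\bb),\bb)$. The lift $\varepsilon$ takes the value $1$ on each ray and $|a|$ on $a\in S$, so $\varepsilon\cdot\lambda=m$. Put $n_a=\min_jr_ja_j\geq 0$, so that $a-n_aw$ expresses $a$ in its minimal cone. The curve class underlying $\lambda$ then has $h$-degree $m-\sum_ab_an_a$. Thus the extended Mori cone is given by $\bb\geq0$ and $m\geq\sum_a b_an_a$, and $\varepsilon$ is non-negative on it. The terms of \eqref{e:toric} outside this cone vanish by \eqref{e:uzero}. The variable $x_a$ of \cite{CCIT2} has been set equal to $q^{n_a}y_a$, and we have passed to the ambient cone by Remark~\ref{r:sub}.

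\begin{proposition}\label{p:CY}
With $q=t^{-1}$, the function $I^\cZ$ lies on $\sL^\cZ$ and generates it.
\end{proposition}

\begin{proof}
The $y_a$-derivative of \eqref{e:toric} at the origin is $u(a)$, so \eqref{e:toric} generates $\sL^\cZ$ by Lemma~\ref{l:basis}. The function $I^\cZ$ is $-\gamma\,q^{1+h/z}$ times \eqref{e:toric}, evaluated at $y_a=(-1)^{|a|}t_a$.
\end{proof}

\section{Proof of the LG/CY correspondence}\label{s:proof}

It remains to compare the explicit series $F_\alpha$ and $E_\alpha$.

\subsection{Differential equations}
Put $\theta=t\partial_t$ and $\kappa=\prod_jw_j^{w_j}$. We use the standard gradings
\[
\deg z=\deg h=1,\qquad\deg\varphi_k=|\alpha(k)|-1,\qquad\deg\ii_\alpha=|\alpha|\quad(\alpha\in[0,1)^N).
\]
Both $F_\alpha$ and $E_\alpha$ are homogeneous of degree $|\alpha|-1$. So each of their coordinates is a power of $z$ times a series independent of $z$.

\begin{lemma}\label{l:ode}
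For $X=F$ or $X=E$, and all $\alpha\in\Lambda^\circ$,
\begin{equation}\label{e:contig}
X_{\alpha+w}=z\partial_tX_\alpha,\qquad X_{\alpha+e_j}=z(\alpha_j+w_j\theta)X_\alpha.
\end{equation}
The series $F_\alpha$ converges for $|\kappa t|<1$, and $E_\alpha$ converges for $|\kappa t|>1$. Both continue analytically along any path in $\CC$ avoiding the points $(\kappa t)^d=1$.
\end{lemma}

\begin{proof}
The first relation follows by shifting the index $m$. For $E$ one uses that the term $m=1$ of $E_{\alpha+w}$ vanishes, by \eqref{e:uzero}. The second relation holds term by term, by \eqref{e:v} and \eqref{e:u}. Since $dw=\sum_jc_je_j$, the two relations give
\[
\partial_t^dX_\alpha=\prod_{j=1}^N\prod_{l=0}^{c_j-1}(\alpha_j+l+w_j\theta)\,X_\alpha.
\]
This equation has order $d=\sum_jc_j$, leading coefficient $1-(\kappa t)^d$, and a regular singularity at $\infty$. The remaining claims follow.
\end{proof}

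\subsection{The Gram matrices}
Let $\mu,\nu\in\Lambda$. The pairings in the next lemma vanish unless $\mu+\nu\in\ZZ^N$, and in that case
\[
P_{\mu,\nu}(s)=\prod_{j=1}^N\frac{\Gamma(\nu_j+w_js)}{\Gamma(1-\mu_j+w_js)}
\]
is a rational function of $s$. It is a polynomial if $\mu,\nu\in\Lambda^\circ$. Note that
\begin{equation}\label{e:shift}
P_{\mu+mw,\,\nu-mw}(s+m)=P_{\mu,\nu}(s)\qquad(m\in\ZZ).
\end{equation}

\begin{lemma}\label{l:pair}
Let $\mu+\nu\in\ZZ^N$ and $f\in\CC[z,z^{-1}][[h]]$. Then
\begin{align*}
(v(\mu),v(\nu))&=z^{|\mu|+|\nu|-N}P_{\mu,\nu}(0)&&(\mu,\nu\in\Lambda^\circ),\\
(u(\mu),f\,u(\nu))&=\frac{(-z)^{|\mu|+|\nu|-N}}{|G|}\Res_{h=0}\,h\,f\,P_{\mu,\nu}(-h/z)\,dh&&(\mu,\nu\in\Lambda).
\end{align*}
\end{lemma}

\begin{proof}
Adding $e_j$ to $\nu$ multiplies $P_{\mu,\nu}(s)$ by $w_js+\nu_j$. Adding $e_j$ to $\mu$ multiplies it by $w_js-\mu_j$. These factors match \eqref{e:v} and \eqref{e:u}. We may therefore assume $\mu,\nu\in(0,1]^N$ in the first formula and $\mu,\nu\in[0,1)^N$ in the second. The $j$-th factor of $P_{\mu,\nu}(s)$ is then $1$ if $0<\mu_j<1$, is $w_js$ if $\mu_j=1$, and is $1/(w_js)$ if $\mu_j=0$. The two formulas reduce to the definition of the FJRW pairing and to \eqref{e:poincare}.
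\end{proof}

\begin{proposition}\label{p:gram}
For $\alpha,\beta\in\Lambda^\circ$, the series $(F_\alpha,F_\beta)$ and $(E_\alpha,E_\beta)$ are the expansions at $t=0$ and at $t=\infty$ of the same rational function.
\end{proposition}

\begin{proof}
Let $n$ range over the integers with $\alpha+\beta+nw\in\ZZ^N$. If there are none, both series vanish. Otherwise these integers form a class $n_0+d\ZZ$ with $0\leq n_0<d$. Put $\delta=|\alpha|+|\beta|-N$. Let $\rho_n$ be the sum of the residues, at all finite poles, of the rational function
\[
R_n(s)=\frac{\Gamma(s)}{\Gamma(s+n+1)}\,P_{\alpha,\beta+nw}(s).
\]

\emph{Step 1: $(F_\alpha,F_\beta)=z^\delta\sum_{n\geq0}\rho_nt^n$.}
For $n\geq0$, the function $R_n$ is the polynomial $P_{\alpha,\beta+nw}$ divided by $s(s+1)\cdots(s+n)$. Let $m+m'=n$ with $m,m'\geq0$. By Lemma~\ref{l:pair} and \eqref{e:shift}, the $m$-th term of $F_\alpha$ and the $m'$-th term of $F_\beta$ pair to
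\[
z^\delta t^n\,\frac{(-1)^m}{m!\,m'!}\,P_{\alpha,\beta+nw}(-m)=z^\delta t^n\Res_{s=-m}R_n(s)\,ds.
\]
Summing over $m=0,\dots,n$ accounts for all the poles.

\emph{Step 2: $(E_\alpha,E_\beta)=-z^\delta\sum_{n<0}\rho_nt^n$.}
For $n<0$ we have
\[
R_n(s)=P_{\alpha,\beta+nw}(s)\prod_{0<l<-n}(s-l).
\]
Let $m+m'=-n$ with $m,m'\geq1$, and pair the $m$-th term of $E_\alpha$ with the $m'$-th term of $E_\beta$. The factors $t^{\pm h/z}$ cancel, and $(-1)^{|\alpha|+|\beta|}\gamma^2/|G|=-(-1)^\delta$. By Lemma~\ref{l:pair} the result is
\[
-(-1)^\delta(-z)^{\delta+n}\,t^n\Res_{h=0}\prod_{-m<l<m'}(h+lz)\;P_{\alpha-mw,\,\beta-m'w}(-h/z)\,dh.
\]
Substitute $h=-z(s-m)$. The product and $dh$ together become $(-z)^{-n}\prod_{0<l<-n}(s-l)\,ds$. By \eqref{e:shift} the whole expression is
\[
-z^\delta t^n\Res_{s=m}R_n(s)\,ds.
\]
We must check that every pole of $R_n$ is an integer $m$ with $0<m<-n$. The $j$-th factor of $P_{\alpha,\beta+nw}$ has a pole at $s$ only if its numerator has one and its denominator does not. This means
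\[
\beta_j+w_j(s+n)\in\ZZ_{\leq0}\qquad\text{and}\qquad w_js-\alpha_j\in\ZZ_{\geq0}.
\]
The first condition gives $s<-n$. The second makes $s$ a positive integer, because $r_j$ and $r_j\alpha_j$ are positive integers.

\emph{Step 3: $\rho_n=\kappa^n\,\Pi(n)$ for a single polynomial $\Pi$.}
By Stirling's series, as $x\to+\infty$ we have
\[
\frac{\Gamma(x+a)}{\Gamma(x+b)}\sim x^{a-b}\sum_{i\geq0}C_i(a,b)\,x^{-i}
\]
with polynomials $C_i$. Apply this to the $N+1$ quotients in $R_n$. Their leading factors multiply to
\[
s^{-n-1}\prod_j(w_js)^{\alpha_j+\beta_j+nw_j-1}=\kappa^n\,s^{\delta-1}\prod_jw_j^{\alpha_j+\beta_j-1},
\]
where the Calabi--Yau condition has removed $n$ from the exponent of $s$. Since $R_n$ is rational, its asymptotic expansion is its Laurent expansion at $\infty$. That expansion is therefore $\kappa^ns^{\delta-1}\sum_{i\geq0}\Pi_i(n)s^{-i}$, with the same polynomials $\Pi_i$ for both signs of $n$. The number $\rho_n$ is the coefficient of $s^{-1}$, which proves the claim.

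By the three steps, the two series are the expansions at $0$ and at $\infty$ of
\[
z^\delta\,\Pi(\theta)\,\frac{(\kappa t)^{n_0}}{1-(\kappa t)^d}.\qedhere
\]
\end{proof}

\subsection{The correspondence}
Fix a path from the region $|\kappa t|>1$ to $t=0$ which avoids the points $(\kappa t)^d=1$, and fix a branch of $\log t$ at its starting point. A tilde denotes analytic continuation along this path. As in \cite{LPS}, the function $I^\cZ$ is continued in $t$, coefficient by coefficient in $\bt$.

\begin{theorem}[The LG/CY correspondence]\label{t:main}
Let $Q$ be a Fermat polynomial satisfying the Calabi--Yau condition, and let $G\subset SL_N(\CC)$ be admissible. The functions $I^{(Q,G)}$ and $I^\cZ$ lie on and generate $\sL^{(Q,G)}$ and $\sL^\cZ$. There is a unique $\CC((z^{-1}))$-linear map $\VV\colon\sV^{(Q,G)}\to\sV^\cZ$ such that
\[
\VV\big(I^{(Q,G)}\big)=\widetilde{I^\cZ}.
\]
It is a degree-preserving symplectic isomorphism with entries in $\CC[z,z^{-1}]$, and it carries $\sL^{(Q,G)}$ to the analytic continuation of $\sL^\cZ$.
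\end{theorem}

\begin{proof}
The first assertion is Propositions~\ref{p:LG} and~\ref{p:CY}.

Let $K$ be the field of rational functions in $z$ whose coefficients are meromorphic germs at $t=0$. For $a\in S$ we have
\[
F_{w+a}=v(w+a)+O(t),\qquad t^{1+h/z}E_{w+a}=\pm\gamma\,u(a)+O(t^{-1}).
\]
A nonzero determinant remains nonzero under analytic continuation. So by Lemma~\ref{l:basis} the $F_\alpha$ span $H^{(Q,G)}\otimes K$ and the $\widetilde E_\alpha$ span $H^\cZ\otimes K$. By Proposition~\ref{p:gram},
\[
(F_\alpha,F_\beta)=(\widetilde E_\alpha,\widetilde E_\beta)\qquad\text{for all }\alpha,\beta\in\Lambda^\circ.
\]
Both pairings are nondegenerate. Hence, for finitely many coefficients $f_\beta\in K$,
\[
\sum_\beta f_\beta F_\beta=0\iff\sum_\beta f_\beta\,(F_\alpha,F_\beta)=0\ \text{ for all }\alpha\iff\sum_\beta f_\beta\widetilde E_\beta=0.
\]
Thus $F_\alpha\mapsto\widetilde E_\alpha$ defines a $K$-linear isomorphism $\VV$, and it preserves the pairing $(\,,)$.

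Differentiating $\VV F_\alpha=\widetilde E_\alpha$ and using \eqref{e:contig}, we find
\[
(z\partial_t\VV)\,F_\alpha=\widetilde E_{\alpha+w}-\VV F_{\alpha+w}=0
\]
for every $\alpha$. So the matrix of $\VV$ does not depend on $t$. Setting $t=0$ gives
\[
\VV\varphi_k=\widetilde E_{\alpha(k)}(0,z).
\]
This shows that $\VV$ preserves degree and has entries in $\CC[z,z^{-1}]$. It therefore defines an isomorphism $\sV^{(Q,G)}\to\sV^\cZ$, which is symplectic because it preserves $(\,,)$.

By Definition~\ref{d:I}, $\VV$ sends $I^{(Q,G)}$ to $\widetilde{I^\cZ}$. It then sends the derivatives of the first function to those of the second, and so identifies the cones they sweep out. It is unique because the derivatives of $I^{(Q,G)}$ at the origin include a basis.
\end{proof}

\begin{remark}
Set $t_a=0$ unless $a$ lies in $[0,1)^N$ and has a zero entry. Then $I^{(Q,G)}$ becomes the small $I$-function of \cite{LPS}, up to an overall sign and the signs of the variables, and Theorem~\ref{t:main} specializes to \cite[Theorem~8.10]{LPS}.
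\end{remark}

\end{document}
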